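# Analytic constraints on interacting agegraphic dark energy in DGP and the siren distance on an expanding brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agegraphic dark energy on the normal branch of the Dvali–Gabadadze–Porrati (DGP) model has been tested with local data and standard sirens. Those tests fit the agegraphic parameter $n$ and the steepness $m$ of an assumed gravitational leakage law. We show that the field equations restrict the first and eliminate the second. We derive the high-frequency Green function of tensor perturbations for any expansion history with $\dot H<0$. There is no cumulative damping at the leading correction: $d_L^{\rm GW}/d_L^{\rm EM}-1$ depends only on the endpoints of the path, scales as $f^{-2/3}$, and is below $10^{-10}$ at 1 mHz. The wave also acquires a phase proportional to $f^{-1/3}$ and a series of weak precursors. For the new agegraphic model we prove two-sided bounds on $n$, which give $2.57<n<3.21$ at densities for which $n=12.6\pm5.1$ was reported. Both values previously singled out, $n=20$ and $n=1$, are excluded there.

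## I. Introduction

The late-time acceleration of the Universe [1] has motivated many alternatives to a cosmological constant. In agegraphic dark energy (ADE) the density is set by the age of the Universe [2], and in its new version (NADE) by the conformal time [3]. Either can drive the acceleration on the normal branch of the DGP braneworld [4], with or without a coupling to dark matter [5, 6].

Hernández and Escamilla-Rivera [7] confronted these four models with supernovae (SN), $H(z)$, baryon acoustic oscillations (BAO) and mock gravitational-wave (GW) sirens. Within the prior $0<n<20$, the supernovae favoured $n=20$ and the sirens $n=1$. For the sirens they adopted the relation [8]

$$
d_L^{\rm GW}=d_L^{\rm EM}\left[1+\left(\frac{d_L^{\rm EM}}{r_0(1+z)}\right)^m\right]^{1/2m},\tag{1}
$$

where $r_0$ is the crossover scale, and obtained $m\simeq1.7$. The same family of templates underlies the recent GWTC-4 constraints and third-generation forecasts [9].

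Equation (1) is an interpolation between four- and five-dimensional geometric dilution. It is already known to be questionable: on a *flat, static* brane, high frequencies leak much less than low ones [10, 11]. However, a cosmological brane is curved in the bulk, and we will see that this curvature matters for a millihertz wave after only tens of kiloparsecs. On a *de Sitter* brane the tensor modes are also understood [12], but that case has $\dot H=0$. For a matter-filled brane, ray arguments show that gravitons can leave and return [13]. To our knowledge, the resulting amplitude and phase have not been derived. We obtain them by adapting the Airy boundary-layer method of whispering-gallery theory [14] to the DGP junction condition, with control of the remainder.

On the background side, it is known in general relativity (GR) that the early Universe fixes the NADE initial condition [3] and disfavours ADE [15]. We turn these observations into explicit inequalities that include the brane term and the nonlinear interaction.

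Section II bounds $n$. Section III gives the siren distance. Section IV compares both results with the published constraints, and Sec. V concludes. Appendix A proves the Green function formula. We set $c=1$.

## II. Agegraphic models in DGP

In this section $H_0=1$, and densities are in units of the present critical density. Let $E=H/H_0$ and $\sigma=\sqrt{\Omega_{0r}}=1/(2r_0H_0)$. With the interaction $Q=3\beta H\rho_m\rho_D/(\rho_m+\rho_D)$ and $0\le\beta\le1$, the models of [7] are

$$
E^2+2\sigma E=\varrho\equiv\varrho_m+\varrho_D,\qquad
\frac{d\varrho_m}{d\ln a}=-3\varrho_m\left(1-\beta\frac{\varrho_D}{\varrho}\right),\tag{2}
$$

$$
\varrho_D=\frac{n^2}{T^2},\quad T=\int_0^a\frac{da}{aE}\quad\text{(ADE)},\qquad
\varrho_D=\frac{n^2}{\eta^2},\quad \eta=\int_0^a\frac{da}{a^2E}\quad\text{(NADE)}.\tag{3}
$$

The present densities satisfy $\Omega_m+\Omega_D=1+2\sigma$. Both densities decrease with time, so **all four models have $\dot H<0$**. For $a\le1$ we then have $E\ge1$, and Eq. (2) gives

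$$
\max\left\{\sqrt\varrho-\sigma,\ \sqrt{\frac{\varrho}{1+2\sigma}}\right\}\le E\le\sqrt\varrho .\tag{4}
$$

The fits in [7] integrate the derivative of Eq. (3) backwards from today. This does not enforce the lower limit of the integrals, and it lets $n\to\infty$ imitate a cosmological constant. We now enforce that limit. (The redshift equations of [7] contain $\beta$ where $Q$ gives $3\beta$. Our bounds weaken as $\beta$ grows, so they hold under either reading.)

### A. Agegraphic dark energy (ADE)

Suppose that $\varrho\ge Ca^{-\gamma}$ near $a=0$, with $\gamma>0$. Equation (4) gives $T\le C_1a^{\gamma/2}$. It also gives $d\ln a/dT\ge n/T-\sigma$, which integrates to $a\le C_2T^n$. Hence $T\le C_3T^{n\gamma/2}$ as $T\to0$, and this requires $n\gamma\le2$.

For $\beta<1$, dark matter supplies $\gamma=3(1-\beta)$. Conserved radiation supplies $\gamma=4$ for any interaction that keeps $\varrho_m\geq0$. Thus

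$$
n\le\frac{2}{3(1-\beta)},\qquad\text{and}\qquad n\le\frac12\ \text{ if radiation is included}.\tag{5}
$$

The GR obstruction [15] therefore persists for every $r_0$.

### B. New agegraphic dark energy (NADE)

Define

$$
R=\frac{\Omega_m}{\Omega_D},\qquad R_\beta=\left(\sqrt R-\tfrac34\beta\right)^2,\qquad I_p(R)=2\int_0^1\frac{d\xi}{\sqrt{R+\xi^p}},
$$

and assume $\sqrt R>3\beta/4$. We show that every solution for which $\varrho_D/\varrho_m$ stays bounded as $a\to0$ obeys

$$
I_4(R)\le n\le\sqrt{1+2\sigma}\;I_6(R_\beta).\tag{6}
$$

Put $\xi=\sqrt a$, so that $d\eta/d\xi=2/(a^{3/2}E)$. The present conformal time is $\eta_0=n/\sqrt{\Omega_D}$.

*Lower bound.* Equation (2) gives $a^3\varrho_m\le\Omega_m$, so $a^3\varrho$ is bounded. By Eq. (4), $\zeta=\inf_{0<\xi\le1}\eta/\xi$ is then positive. It follows that $a^3\varrho\le\Omega_m+n^2\xi^4/\zeta^2$, and

$$
\frac\eta\xi\ge\frac1\xi\int_0^\xi\frac{2\,d\xi'}{\sqrt{\Omega_m+n^2\xi'^4/\zeta^2}}\ge\frac\zeta n\,I_4\!\left(\frac{\Omega_m\zeta^2}{n^2}\right).
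$$

The last step holds because the integrand decreases. Taking the infimum and using $\zeta\le\eta_0$ gives $n\ge I_4(R)$.

*Upper bound.* Let

$$
w(\xi)=\frac{2\sqrt{1+2\sigma}}{\sqrt{\Omega_D(R_\beta+\xi^6)}},\qquad K=\int_0^1w\,d\xi .
$$

The function $w$ decreases, so $K\ge w(1)\ge2$. The claim is $\eta_0\le K$. Suppose instead that $\eta_0>K$. Since $d\eta/d\xi=2$ today, $\eta\ge\eta_0\xi$ holds on some interval ending at $\xi=1$.

On any such interval $\Omega_D\le\varrho_D\le\Omega_D/a$. Using $\varrho\ge2\sqrt{\varrho_m\varrho_D}$ in Eq. (2), we find

$$
\frac{d}{da}\sqrt{a^3\varrho_m}\le\frac{3\beta}{4}\sqrt{a\varrho_D}\le\frac{3\beta}4\sqrt{\Omega_D}.
$$

Therefore $a^3\varrho_m\ge\Omega_DR_\beta$, and Eq. (4) gives $d\eta/d\xi\le w$. Because $w$ decreases,

$$
\eta\ge\eta_0-K(1-\xi)=\eta_0\xi+(\eta_0-K)(1-\xi).
$$

This strictly improves the assumed inequality for $\xi<1$, so the interval extends to $\xi=0$. There $\eta\ge\eta_0-K>0$, contradicting Eq. (3). This proves Eq. (6).

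The function $x\mapsto(R+x)^{-1/2}$ is convex. Jensen's inequality and the chord bound therefore give an elementary version:

$$
\frac{2}{\sqrt{R+1/5}}\le n\le\frac27\sqrt{1+2\sigma}\left(\frac6{\sqrt{R_\beta}}+\frac1{\sqrt{1+R_\beta}}\right).\tag{7}
$$

## III. Standard sirens on the normal branch

We start from the five-dimensional equations in the form given in [12], with a rescaled coordinate $u$. The bulk metric is $ds^2=-du\,dv+v^2d\mathbf x^2$. The brane follows $v=a(t)$, $\dot u=1/\dot a$, and the normal branch keeps the side $v\le a$ at fixed $u$. A transverse-traceless mode of comoving wavenumber $k$ satisfies

$$
h_{uv}+\frac3{2v}h_u+\frac{k^2}{4v^2}h=0\qquad\text{in the bulk},\tag{8}
$$

$$
\ddot h+3H\dot h+\frac{k^2}{a^2}h=\frac1{r_0}\left(\frac{h_u}{\dot a}-\dot a\,h_v\right)\qquad\text{on the brane}.\tag{9}
$$

Reference [12] applies these equations to a brane with tension only. Perfect fluids carry no tensor anisotropic stress, so the same equations hold for the models of Sec. II.

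Let $\chi=ah$ on the brane, and let primes denote $d/d\eta$. The retarded Green function $G_k$ is the value of $\chi$ at the observation time $\eta_o$ produced by an impulse $\chi=0$, $\chi'=1$ at the emission time $\eta_e$, with no incoming bulk wave. In GR, $kG_k=\sin k\Delta\eta+O(k^{-1})$, where $\Delta\eta=\eta_o-\eta_e$.

Let $-\alpha_j$ be the zeros of the Airy function, and set $\nu=-{\rm Ai}'(0)/{\rm Ai}(0)\simeq0.729$. With $\omega=k/a$, define

$$
L=\left(\frac{H}{2|\dot H|\,\omega^2}\right)^{1/3},\qquad
\Phi=\frac{\nu}{2r_0}\int_{t_e}^{t_o}\frac{dt}{\omega L},\qquad
\Theta=\frac12\int_{t_e}^{t_o}\frac{dt}{\omega L^2}.\tag{10}
$$

Our main result is the following. **If $H$ is smooth and positive, and $\dot H<0$ on $[t_e,t_o]$, then as $k\to\infty$**

$$
\boxed{\;
\begin{aligned}
kG_k={}&\left[1-\frac{\nu^2(L_e+L_o)}{2r_0}\right]\sin(k\Delta\eta+\Phi)\\
&+\frac{\sqrt{L_eL_o}}{r_0}\sum_{j\ge1}\frac{\sin(k\Delta\eta+\alpha_j\Theta)}{\alpha_j^2}+o(k^{-2/3}).
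\end{aligned}\;}\tag{11}
$$

For a given expansion history the remainder is uniform in $r_0\ge H_0^{-1}$. The proof is in Appendix A, which also gives $\sum_j\alpha_j^{-2}=\nu^2$.

At comoving distance $r$ from a point source, the response is $(2\pi^2r)^{-1}\int k\sin(kr)\,G_k\,dk$. Each term of Eq. (11) thus multiplies the outgoing GR wave by its own amplitude and phase.

**Main signal.** The first term is a wave on the brane accompanied by a bulk layer of thickness $L$. The layer holds a fraction $\nu^2L/r_0$ of the wave action and follows the wave without radiating it away. The inverse amplitude defines the siren distance. In terms of the deceleration parameter $q$ and the observed frequency $f=\omega_o/2\pi$, at leading order,

$$
\frac{d_L^{\rm GW}}{d_L^{\rm EM}}=1+\nu^2\sqrt{\Omega_{0r}}\left(\frac{H_0}{2\pi f}\right)^{2/3}
\left\{\frac1{[2(1+q_0)]^{1/3}}+\frac1{[2(1+q(z))E(z)(1+z)^2]^{1/3}}\right\}.\tag{12}
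$$

This replaces Eq. (1) and contains no additional parameter. The phase is

$$
\Phi=\nu\sqrt{\Omega_{0r}}\left(\frac{H_0}{2\pi f}\right)^{1/3}\int_0^z\frac{[2(1+q)]^{1/3}\,dz'}{(1+z')^{4/3}E^{2/3}} .\tag{13}
$$

It is the phase produced by an effective squared graviton mass $\nu/(r_0L)\propto\omega^{2/3}$.

**Precursors.** The series in Eq. (11) describes waves that bounce along the brane through the bulk. Their group advance relative to light is $\alpha_j\Theta/(3\omega_o)$, so they are the wave counterpart of the shortcuts of [13]. Their amplitudes sum to $\nu^2\sqrt{L_eL_o}/r_0$. Even if they are not separated from the main signal, the distance excess lies between zero and twice the value in Eq. (12), to this order.

The phase $\Theta$ reaches unity over a distance of order $H_0^{-1}(H_0/\omega)^{1/3}$, about 30 kpc at 1 mHz. Beyond that distance the flat-brane approximation of [10, 11] no longer describes the bulk field.

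## IV. Cosmological constraint analysis

We perform no new fit. The numbers below follow by substitution into Eqs. (5), (7), (12) and (13).

### A. Results for the agegraphic parameter

The table evaluates our bounds at the SN+GW+$H(z)$+BAO mean values of [7]. The last column gives necessary conditions at those inputs, not confidence intervals.

| Model | Inputs from [7] | $n$ in [7] | This work |
|---|---|---|---|
| ADE, no interaction | $\beta=0$ | $13.3\pm4.7$ | $n\le2/3$ |
| ADE, interaction | $\beta=0.123$ | $13.9\pm4.4$ | $n<0.77$ |
| NADE, no interaction | $\Omega_D=0.758$, $\Omega_{0r}=7.9\times10^{-4}$ | $12.4\pm5.2$ | $2.59<n<3.06$ |
| NADE, interaction | $\Omega_D=0.752$, $\Omega_{0r}=7.8\times10^{-4}$, $\beta=0.053$ | $12.6\pm5.1$ | $2.57<n<3.21$ |

- **ADE.** The limits $T_0>11.2$ Gyr [16] and $H_0>66$ km/s/Mpc give $H_0T_0>0.755$. With radiation included, Eq. (5) then forces $\Omega_D=n^2/(H_0T_0)^2<0.44$ and $\Omega_m>0.56$. Neither the interaction nor the crossover scale can produce $\Omega_m\simeq0.3$.

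- **NADE.** A new fit would shift the inputs, so we also consider the whole region $0.25\le\Omega_m\le0.35$, $\Omega_{0r}\le0.002$, $\beta\le0.125$. The last two ranges are the priors of [7]. Equation (7) gives $2.3<n<4.3$ throughout. For $n=20$ the variable $\eta$ does not vanish at the big bang, so it is not the conformal age. For $n=1$ the solution does not start matter dominated.

### B. Results for gravitational leakage

Take $H_0=71.3$ km/s/Mpc, so that $(H_0/2\pi f)^{1/3}=7.2\times10^{-6}$ at 1 mHz. For $-3/4\le q\le1$, Eqs. (12) and (13) satisfy, independently of the source redshift,

$$
\frac{d_L^{\rm GW}}{d_L^{\rm EM}}-1<7\times10^{-11}\sqrt{\Omega_{0r}}\left(\frac{1\,\rm mHz}{f}\right)^{2/3},\qquad
\Phi<2.5\times10^{-5}\sqrt{\Omega_{0r}}\left(\frac{1\,\rm mHz}{f}\right)^{1/3}.\tag{14}
$$

- **Comparison with the template.** For $\sqrt{\Omega_{0r}}=0.028$, $m=1.72$ and a comoving distance $1.2/H_0$ ($z\simeq2$), Eq. (1) gives an excess of about $3\times10^{-3}$. Equation (14) gives less than $2\times10^{-12}$ at 1 mHz, nine orders of magnitude smaller.

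- **Siren likelihoods.** Even for $r_0=H_0^{-1}$, the excess is below $4\times10^{-11}$ at 1 mHz and $2\times10^{-14}$ at 100 Hz. Fits of these models should set $d_L^{\rm GW}=d_L^{\rm EM}$ and drop $m$. Sirens then constrain $r_0$ through the expansion history alone. The analyses in [8, 9] remain valid tests of Eq. (1), but that equation is not the prediction of the normal branch.

## V. Conclusions

We have replaced the fitted leakage law of agegraphic DGP cosmology by a solution of the five-dimensional tensor equations. Equation (11) gives the amplitude, phase and precursors of the signal through order $f^{-2/3}$. It applies to any normal-branch history with $\dot H<0$, including a cosmological constant with matter. We have also confined $n$ to a narrow window for NADE, and shown that the brane does not rescue ADE.

These results have definite limits. Equation (11) is asymptotic, and Eq. (14) evaluates its leading terms; we give no numerical constant for the remainder. The calculation covers linear tensor modes on a homogeneous background with a prescribed source. It does not treat inhomogeneities along the path, other polarizations, or the self-accelerating branch. Equation (6) refers to the two-fluid model of [7]. Whether NADE fits current data inside that window requires a new statistical analysis.

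## Appendix A: Green function for gravitational waves on the expanding brane

Set $H_0=1$ and take $k,r_0\ge1$. Constants $C$ depend only on the expansion history on $[\eta_e,\eta_o]$.

### 1. Reduction to two dimensions

With $\psi=v^{3/2}h$ and $V=-1/v$, Eq. (8) becomes $4\psi_{uV}+k^2\psi=0$. The brane trajectory obeys $u_b'=1/H$ and $V_b'=H$. Introduce coordinates $(\eta,y)$, with $y\ge0$, by

$$
u=u_b(\eta),\qquad V=V_b(\eta)-2H(\eta)y .
$$

Define $g=-H'/H>0$, $N=1+2gy$ and $Y=2\psi_\eta+N\psi_y=2\psi_u/H$. Equations (8) and (9) become

$$
Y_y-k^2\psi=S,\qquad
\chi''+(k^2-U)\chi-\frac{\sqrt a}{r_0}(\psi_\eta+\psi_y)\big|_{y=0}=S_b,\qquad
\psi|_{y=0}=\sqrt a\,\chi,\tag{A1}
$$

where $U=a''/a+3a'/(2r_0)$. Exact solutions have $S=S_b=0$. We keep these residuals in order to treat approximate solutions.

Write $X=(\chi,\chi',\psi)$ for a state, and $\mathcal I_*=(0,1,0)$ for the impulse at $\eta_*$. Let $Z$ be the exact solution starting from $\mathcal I_e$. It vanishes for $V<V_b(\eta_e)$. In the remaining region, integration along the two null directions turns (A1) into a linear Volterra system, which Picard iteration solves.

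The solution is smooth up to the null line $V=V_b(\eta_e)$. Both $\psi$ and $Y$ are continuous across this line, which moves with $dy/d\eta=N/2$, so it contributes nothing to the identities below. All fields that we use are supported in a fixed bounded interval of $y$.

### 2. Two estimates

Let $P=\chi'+a'\chi/(2a)=\psi_\eta|_{y=0}/\sqrt a$, and define

$$
\|X\|^2=P^2+k^2\chi^2+\frac1{r_0}\int(\psi_y^2+k^2\psi^2)\,dy,\qquad
\|S\|^2=S_b^2+\frac1{r_0}\int S^2dy .
$$

The bulk equation implies

$$
\partial_\eta(\psi_y^2+k^2\psi^2)=\tfrac12\partial_y\!\left[Y^2-N\psi_y^2-2gyk^2\psi^2\right]+g(k^2\psi^2-\psi_y^2)+S(\psi_y-Y).
$$

Multiply by $e^y/r_0$ and integrate. The boundary term is $-2\sqrt a\,P(\psi_\eta+\psi_y)/r_0$. It cancels the corresponding term in

$$
(P^2+k^2\chi^2)'=2P\left[\frac{\sqrt a}{r_0}(\psi_\eta+\psi_y)\big|_{y=0}+S_b\right]+O(P^2+k^2\chi^2).
$$

Differentiating the weight produces $-\tfrac12e^yY^2$, and $-\tfrac12Y^2-SY\le\tfrac12S^2$. All remaining terms are bounded by $C(\|X\|^2+\|S\|^2)$. Gronwall's inequality gives

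$$
\|X(\eta)\|\le C\left(\|X(\eta_e)\|+\max\|S\|\right).\tag{A2}
$$

Next define the Wronskian

$$
W(X_1,X_2)=\chi_1\chi_2'-\chi_2\chi_1'-\frac1{r_0}\int(\psi_1\psi_{2,y}-\psi_2\psi_{1,y})\,dy .
$$

If $X_1$ is exact, integration by parts gives $W'=\chi_1S_{b,2}-r_0^{-1}\int\psi_1S_2\,dy$. By Cauchy–Schwarz,

$$
|W|\le k^{-1}\|X_1\|\,\|X_2\|,\qquad |W'|\le k^{-1}\|X_1\|\,\|S_2\|\quad(X_1\text{ exact}).\tag{A3}
$$

Note also that $W(X,\mathcal I_*)=\chi(\eta_*)$.

### 3. Approximate modes

Put $\delta=k^{-1/3}$, $\lambda=(2g)^{-1/3}$, $\ell=\delta^2\lambda=L/a$ and $s=y/\ell$. Here $\Phi$ and $\Theta$ denote the integrals (10) up to the running time, so $\Theta'=1/(2\delta\lambda^2)$. We seek

$$
\psi=e^{-i(k\eta+\alpha\Theta)}e^{iky}\phi(\eta,s),\qquad \chi=e^{-i(k\eta+\alpha\Theta)}c(\eta),\qquad\phi(\eta,0)=\sqrt a\,c .
$$

With $D=\partial_\eta-(\lambda'/\lambda)s\partial_s$ and $\tilde\partial=d/d\eta-i\alpha\Theta'$, the homogeneous equations (A1) are exactly

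$$
(\partial_s^2-s+\alpha)\phi=\delta M_1\phi+\delta^2M_2\phi,\tag{A4}
$$

$$
\alpha c+2i\delta\lambda^2c'+\frac{\delta^2\lambda\sqrt a}{r_0}\phi_s(\eta,0)=\delta^4\lambda^2\left[\tilde\partial^2c-Uc-\frac{\sqrt a}{r_0}\tilde\partial(\sqrt a\,c)\right],\tag{A5}
$$

where

$$
M_1=-2i\lambda^2(D+2gs\partial_s+g)+\frac{i\alpha}\lambda\partial_s,\qquad M_2=-2\lambda\,\partial_s(D+gs\partial_s).
$$

We expand $\phi=\sum\delta^p\phi^{(p)}$ and $c=\sum\delta^pc^{(p)}$, with coefficients that decrease rapidly in $s$.

*The brane mode, $\alpha=\alpha_0=0$.* Let $F={\rm Ai}(s)/{\rm Ai}(0)$. Then $F'(0)=-\nu$ and $\int_0^\infty F^2ds=\nu^2$. At each order, (A5) determines $dc^{(p)}/d\eta$ from lower-order terms. Equation (A4) then determines $\phi^{(p)}$ uniquely, because ${\rm Ai}(0)\ne0$.

Taking $c^{(0)}=1$, we have $\phi=\sqrt a\,cF+\delta\hat\phi+O(\delta^2)$, where $(\partial_s^2-s)\hat\phi=M_1(\sqrt aF)$ and $\hat\phi(0)=0$. Since $\int F(2s\partial_s+1)F\,ds=0$, Green's identity gives

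$$
\hat\phi_s(0)=-\int_0^\infty FM_1(\sqrt aF)\,ds=\frac{i\nu^2\lambda(a\lambda)'}{\sqrt a}.
$$

Equation (A5) now reads $c'/c=-i\Phi'-\nu^2L'/(2r_0)+O(\delta^3)$. We choose the integration constants so that

$$
c_0=\left(1-\frac{\nu^2L}{2r_0}\right)e^{-i\Phi}+O(\delta^3),\qquad\phi_0=\sqrt a\,[F+O(\delta)].\tag{A6}
$$

*The bulk modes, $\alpha=\alpha_j$.* The functions $e_j={\rm Ai}(s-\alpha_j)/{\rm Ai}'(-\alpha_j)$ are the Dirichlet eigenfunctions of $-\partial_s^2+s$. They form an orthonormal basis of $L^2(0,\infty)$, and $e_j'(0)=1$.

Here (A5) gives $c^{(0)}=c^{(1)}=0$, and determines $c^{(p)}$ algebraically from $\phi^{(p-2)}$ and earlier coefficients. At order $p$, Eq. (A4) is solvable precisely when the inner product of its right side with $e_j$ equals $\sqrt a\,c^{(p)}$. This is a linear first-order differential equation for the free multiple of $e_j$ in $\phi^{(p-1)}$. Its leading coefficient is $-2i\lambda^2\ne0$, so the recursion continues to all orders.

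At $p=1$ the condition gives $\phi^{(0)}=\lambda^{-1/2}e_j$. Equation (A5) then gives $c^{(2)}=-\sqrt{a\lambda}/(\alpha_jr_0)$. Multiplying the mode by $\sqrt{r_0}/\delta$, we obtain

$$
c_j=-\frac1{\alpha_j}\sqrt{\frac L{r_0}}+O(\delta^2),\qquad\phi_j=\sqrt{\frac{r_0}\ell}\,[e_j+O(\delta)].\tag{A7}
$$

Truncate each series at sufficiently high order, and cut it off smoothly between $y=1/2$ and $y=1$. The cutoff error is smaller than any power of $\delta$. This gives approximate solutions $A_j$, with brane components $\chi_j$ and residuals $\|S\|=O(1)$. The bounds are uniform in $r_0\geq1$: the recursions are polynomial in $1/r_0$, and for $j\ge1$ every $c^{(p)}$ contains a factor $1/r_0$.

### 4. Summation

Green's identity gives $\int Fe_j\,ds=1/\alpha_j$, and Parseval's identity gives $\sum_j\alpha_j^{-2}=\nu^2$. Fix an integer $J$ and let

$$
F_J=F-\sum_{j=1}^J\frac{e_j}{\alpha_j},\qquad\tau_J^2=\int F_J^2\,ds=\sum_{j>J}\alpha_j^{-2}.
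$$

Below, $O(\cdot)$ may depend on $J$, but $C$ does not. For $*=e,o$, define

$$
Z_*(\eta)=-\frac1k\,{\rm Im}\sum_{j=0}^J\overline{\chi_j(\eta_*)}\,A_j(\eta),\qquad B_*=\mathcal I_*-Z_*(\eta_*).
$$

Each $Z_*$ has residual $O(\delta^3)$. By (A6) and (A7), the components of $B_*$ are

$$
\chi=0,\qquad\chi'=\frac{L_*}{r_0}\tau_J^2+O(\delta^3),\qquad\psi=\frac{\sqrt a}k\left[F_J(s)\sin ky+O(\delta)\right].
$$

The last error is $\delta\,{\rm Im}(e^{iky}\varphi)$, with $\varphi$ rapidly decreasing in $s$, uniformly in $k$. Consequently

$$
\|B_*\|^2\le C\delta^2\tau_J^2+O(\delta^3).\tag{A8}
$$

At time $\eta_o$ we split

$$
G_k=W(Z,\mathcal I_o)=W(Z,Z_o)+W(Z-Z_e,B_o)+W(Z_e,B_o).
$$

*First term.* By (A2), $\|Z\|\le C$. By (A3), we may evaluate this term at $\eta_e$ with an error $O(\delta^3/k)$. Thus

$$
kW(Z,Z_o)={\rm Im}\sum_{j=0}^J\overline{\chi_j(\eta_o)}\,\chi_j(\eta_e)+O(\delta^3).
$$

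By (A6) and (A7), this is the explicit part of Eq. (11) with the series truncated at $J$, up to $O(\delta^3)$.

*Second term.* The difference $Z-Z_e$ starts from $B_e$ and has residual $O(\delta^3)$. Equations (A2), (A3) and (A8) give

$$
k|W(Z-Z_e,B_o)|\le C\delta^2\tau_J^2+O(\delta^3).
$$

*Third term.* Use $e^{iky}(\cos ky-i\sin ky)=1$ in the bulk integral. Up to an overall phase,

$$
W(A_j,B_o)=c_j\frac{L_o}{r_0}\tau_J^2-\frac{\sqrt a\,\ell}{r_0}\int\phi_jF_J\,ds+
\begin{cases}O(\delta^3),&j=0,\\O(\delta^2),&j\ge1.\end{cases}
$$

For $j=0$ the leading terms cancel, because $\int FF_J\,ds=\tau_J^2$. This leaves $O(\delta^3)$. For $1\le j\le J$ we have $\int e_jF_J\,ds=0$, which leaves $O(\delta^2)$. These latter modes enter $kZ_e$ with coefficients $O(\delta)$. Hence $kW(Z_e,B_o)=O(\delta^3)$.

The omitted tail of the series in Eq. (11) is at most $C\delta^2\tau_J^2$. The total error is therefore at most $C\delta^2\tau_J^2+O(\delta^3)$. Divide by $\delta^2$, let $k\to\infty$, and then let $J\to\infty$. Since $\tau_J\to0$, Eq. (11) follows. ∎
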